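\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Lipschitz normally embedded hypersurfaces]
{On Lipschitz normally embedded minimal and complex hypersurfaces}
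\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of Euclidean space is Lipschitz normally embedded (LNE) when its inner and outer distances are comparable. We prove that, for minimal hypersurfaces and for complex hypersurfaces, this condition on lengths of curves controls volume: the volume measure is doubling, with a constant that depends only on the dimension and on the LNE constant. As a consequence, a minimal hypersurface which is LNE at infinity has polynomial volume growth, and either it has Euclidean volume growth or its rescalings converge to the whole ambient space. In particular, an entire complex hypersurface of $\C^n$ which is LNE at infinity is algebraic as soon as one of its tangent cones at infinity omits one point. We also obtain a Bishop-type compactness theorem without volume bounds and a half-space theorem in all dimensions, and we show that an entire function with LNE graph is a polynomial. These results allow arbitrary singularities and arbitrary topology.
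\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the following notion, which was brought into Singularity Theory by Birbrair and Mostowski \cite{BM}. In other areas it is called quasiconvexity, or the chord-arc condition.

\begin{definition}
Let $X,U\subset\R^N$ and $L\ge1$. The set $X$ is {\bf $L$-LNE on $U$} if any $x,x'\in X\cap U$ are joined by a path in $X$ of length at most $L|x-x'|$. We call $X$ {\bf $L$-LNE} if this holds for $U=\R^N$, and {\bf $L$-LNE at infinity} if it holds for the complement $U$ of some compact set. The constant $L$ is omitted when it plays no role.
\end{definition}

We treat two kinds of hypersurfaces together.

\begin{definition}\label{def:hyp}
A non-empty closed set $X\subset\R^N$ is a {\bf stationary $k$-set} if it is countably $k$-rectifiable, the measure $\mu=\mu_X=\mathcal H^k|_X$ is locally finite with support $X$, and
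\begin{equation}\label{eq:stat}
\int \operatorname{div}_X\xi\,d\mu=0\qquad\text{for all }\xi\in C^1_c(\R^N,\R^N).
\end{equation}
By a {\bf hypersurface} we mean a set of one of the following types:
\begin{itemize}
\item {\bf real type}: a stationary $k$-set in $\R^N$ with $k=N-1\ge2$;
\item {\bf complex type}: the non-empty zero set of a non-zero entire function on $\C^n=\R^N$, $n\geq 2$. This is a stationary $k$-set with $k=N-2$.
\end{itemize}
We say that $X$ has {\bf Euclidean volume growth} if $\sup_{R>0}R^{-k}\mu(B(0,R))<\infty$.
\end{definition}

Properly embedded minimal hypersurfaces are of real type. In the complex case, volume growth decides algebraicity.

\begin{theorem}[Stoll \cite{St}, Bishop \cite{Bi}]\label{SB}
A pure-dimensional entire complex analytic set is algebraic exactly when it has Euclidean volume growth.
\end{theorem}

Sampaio \cite{S1} used this theorem to show that algebraicity is preserved by bi-Lipschitz homeomorphisms at infinity, and that entire analytic sets which are bi-Lipschitz at infinity to a Euclidean space are affine. There the volume bound is imported from a model set. The LNE condition provides no model. Fernandes and Sampaio \cite{FS} proved that a $d$-dimensional entire analytic set which is LNE at infinity is affine if its tangent cone at infinity is unique and is a $d$-dimensional linear subspace, and Conjecture~1 of \cite{S1} predicts that one such tangent cone is enough. Behind this conjecture lies a more basic problem.

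\begin{question}\label{q}
What does the LNE condition, by itself, say about the volume of a minimal or complex hypersurface?
\end{question}

It does not give Euclidean growth, because there are periodic LNE hypersurfaces (Example \ref{ex:grid}). Our main result is that it gives the doubling property.

\begin{customthm}{\ref*{doubling}}
There is $C=C(N,L)$ such that, if a hypersurface $X\subset\R^N$ is $L$-LNE on $B(y,3R)$, then
\[
\mu(B(y,2R))\le C\big(\mu(B(y,R))+R^k\big).
\]
\end{customthm}

For $y\in X$ the term $R^k$ can be dropped, by the monotonicity formula. But the centre $y$ is arbitrary, so a single ball which misses $X$ bounds the volume of $X$ in all larger concentric balls. This leads to the following answer to Question \ref{q}.

\begin{customthm}{\ref*{dichotomy}}
Let $X\subset\R^N$ be a hypersurface which is $L$-LNE at infinity. Then $\mu(B(0,R))=O(R^\alpha)$ as $R\to\infty$, for some $\alpha=\alpha(N,L)$, and exactly one of the following holds:
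\begin{enumerate}
\item $X$ has Euclidean volume growth;
\item $X$ fills space at infinity, that is, $\dist(y,X)=o(|y|)$ as $|y|\to\infty$.
\end{enumerate}
For $X$ of complex type, (1) means that $X$ is algebraic.
\end{customthm}

Let us compare this with earlier criteria. Geometric criteria for algebraicity, such as Rudin's \cite{Ru} or the recent one of Sampaio \cite{S2}, ask the set of directions of $X$ at infinity to be small. For minimal submanifolds of any codimension, Colding and Minicozzi \cite{CM1} proved that sublinear height over a plane forces Euclidean volume growth, and that lying in a sufficiently narrow cone around a plane forces polynomial growth. They also showed that, for stationary varifolds, no cone is narrow enough to force Euclidean growth \cite{CM2}. These results confine $X$ at all large scales. In Theorem \ref{dichotomy}, polynomial growth requires no confinement. For Euclidean growth it is enough that $X$ miss one sequence of balls $B(y_j,\varepsilon|y_j|)$ with $|y_j|\to\infty$, however small $\varepsilon$ is and however sparse the sequence is.

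We deduce two Bernstein-type theorems.

\begin{customthm}{\ref*{halfspace}}
Let $X$ be a hypersurface which is LNE at infinity. If some tangent cone of $X$ at infinity lies in a closed half-space, then $X$ is an affine $k$-plane.
\end{customthm}

\begin{customthm}{\ref*{graph}}
An entire function $f\colon\C^d\to\C$ whose graph is LNE at infinity is a polynomial.
\end{customthm}

We also show that a limit of uniformly LNE hypersurfaces is a hypersurface unless it is the whole space (Corollary \ref{compactness}), and that stable LNE minimal hypersurfaces have Euclidean volume growth in every dimension (Theorem \ref{stable}). All our results concern hypersurfaces. Theorem \ref{dichotomy} is false as stated in higher codimension (Remark \ref{sharp}), and we obtain Conjecture~1 of \cite{S1} only for hypersurfaces.

The proof of Theorem \ref{doubling} has three steps. First, a point where a ball touches $X$ is a regular point, with a curvature bound. Second, applying this to the function $\dist(\cdot,X)$, we show that at the scale on which $X$ ceases to be flat, its tangent planes have a definite component in every direction. So, where $X$ has many sheets, \eqref{eq:stat} says on average that $\mu$ is an adjoint solution of a uniformly elliptic equation. Third, we adapt the argument by which Fabes and Stroock \cite{FaS} proved that such solutions are doubling.

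\section{Preliminaries}

Balls are open, $\omega_k$ is the volume of the unit ball of $\R^k$, and $v^T$ is the orthogonal projection of a vector $v$ to the tangent plane of $X$ at the point of integration. Constants denoted by $C$ depend only on $N$ and $L$ unless we say otherwise. In a sequence of hypersurfaces $X_j$ all members have the same type, and $\mu_j=\mu_{X_j}$.

\subsection{Limits and tangent cones at infinity}

For non-empty closed sets, $X_j\to Y$ means that $\dist(\cdot,X_j)\to\dist(\cdot,Y)$ locally uniformly. Any sequence of closed sets meeting a fixed ball has a convergent subsequence. By the Arzel\`a--Ascoli Theorem, if $X_j$ is $L$-LNE on $B(0,R_j)$ with $R_j\to\infty$ and $X_j\to Y$, then $Y$ is $L$-LNE. In particular, $Y$ is connected.

\begin{definition}
A {\bf tangent cone of $X$ at infinity} is a limit of $t_j^{-1}X$ for some sequence $t_j\to\infty$.
\end{definition}

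We use the following facts about hypersurfaces. For (F1)--(F3) see \cite{Al,Si}.

\begin{itemize}
\item[(F1)] (Monotonicity) For each $y\in\R^N$ the ratio $\mu(B(y,r))/\omega_kr^k$ is non-decreasing in $r$. It is at least $1$ if $y\in X$. If it is constant, then $X$ is a cone with vertex $y$. When $X$ has Euclidean volume growth, the varifold limits of $t_j^{-1}X$ are cones.
\item[(F2)] (Compactness) If $X_j\to Y$ and the $\mu_j$ are locally uniformly bounded on an open set $U$, then a subsequence converges in $U$ to a stationary integral varifold with support $Y\cap U$. In the complex case, $Y\cap U$ is empty or a complex hypersurface of $U$ \cite{Bi}.
\item[(F3)] (Allard's Theorem) $X$ is smooth near each point of density one, hence near $\mu$-almost every point. Varifold convergence to a plane of multiplicity one is smooth on compact sets.
\end{itemize}

For the real type we also need two maximum principles. Let $H\subset\R^N$ be a closed half-space.

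\begin{itemize}
\item[(F4)] (Solomon--White \cite{SW}) Let $V$ be a stationary $(N-1)$-varifold in an open set containing $\partial H$, with $\spt V\subset H$. Then $\spt V$ contains $\partial H$ or is disjoint from it.
\item[(F5)] (White \cite{Wh}) Let $X_j$ be of real type, and let $Z$ be the closed set of points $x$ such that $\limsup_j\mu_j(B(x,r))=\infty$ for all $r>0$. If $Z\subset H$, then $Z$ contains $\partial H$ or is disjoint from it.
\end{itemize}

\begin{example}\label{ex:grid}
Let $X\subset\C^n$ be the set of points with at least one coordinate in $\Z+i\Z$. It is a non-algebraic hypersurface of complex type, and it is LNE. Indeed, if $p,q\in X$ have lattice coordinates in different positions, they are joined in $X$ by two segments of total length at most $\sqrt2|p-q|$. Otherwise either they lie on a common hyperplane of $X$, or $|p-q|\ge1$ and we reach the first case by moving $p$ a distance at most $1$ inside $X$. The analogous grid in $\R^N$ is an LNE hypersurface of real type. Connected triply periodic minimal surfaces in $\R^3$ are smooth examples.
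\end{example}

\subsection{The regularity scale}

\begin{definition}[cf.\ \cite{CN}]
The {\bf regularity scale} $\rho(x)$ of $X$ at $x\in\R^N$ is the supremum of the radii $r$ such that $X\cap B(x,r)$ is a smooth embedded submanifold, possibly empty, whose second fundamental form satisfies $|A|\le1/r$. If there is no such radius, $\rho(x)=0$.
\end{definition}

The function $\rho$ is $1$-Lipschitz or identically infinite, and $\rho>0$ holds $\mu$-almost everywhere by (F3). For a general hypersurface, a curvature bound does not limit the number of sheets. For an LNE hypersurface it does.

\begin{lemma}\label{sheet}
There is $a=a(N,L)\in(0,1)$ with the following property. If $x\in X$, $0<r<\infty$, $r\le\rho(x)$, and $X$ is $L$-LNE on $B(x,r)$, then $X\cap B(x,ar)$ lies in a single smooth graph over $T_xX$ of slope at most $1$. In particular, $\mu(B(x,ar))\le Cr^k$.
\end{lemma}

\begin{proof}
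By the curvature bound, the inner ball of centre $x$ and radius $c_Nr$ is such a graph, for a dimensional constant $c_N\in(0,1)$. Take $a=c_N/L$.
\end{proof}

Suppose that $X_j$ is $L$-LNE on $B(0,R_j)$ with $R_j\to\infty$, that $X_j\to Y$, and that the regularity scales $\rho_j$ converge locally uniformly to a function $\rho_\infty$. Lemma \ref{sheet} and elliptic estimates then show that $Y$ is smooth in $\{\rho_\infty>0\}$, and that the convergence is smooth and of multiplicity one there.

\subsection{Multiplicity one}

That the LNE condition excludes multiple linear tangent cones is the key observation of \cite{BFLS}, and it is used at infinity in \cite{FS,S1}. We need a version for sequences.

\begin{lemma}\label{multone}
Let $X_j$ be hypersurfaces which are $L$-LNE on an open set $U$. Suppose that they converge in $U$, as varifolds, to a $k$-plane $\Pi$ meeting $U$, with integer multiplicity $Q\ge1$. Then $Q=1$.
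\end{lemma}

\begin{proof}
We may assume that $0\in\Pi$ and $B(0,8)\subset U$. By (F1), $\mu_j(B(x,r))\le Kr^k$ for $|x|<1$ and $r\le5$, with $K$ independent of $j$. Identify planes with their orthogonal projections, and choose $\varepsilon_j\to0$ such that
\[
\int_{B(0,2)}|T_yX_j-\Pi|^2\,d\mu_j(y)<\varepsilon_j^2 .
\]
By the Vitali covering lemma, all $x\in X_j\cap B(0,1)$ outside a set of $\mu_j$-measure at most $5^kK\varepsilon_j$ satisfy
\begin{equation}\label{eq:good}
\int_{B(x,r)}|T_yX_j-\Pi|^2\,d\mu_j(y)\le\varepsilon_jr^k\qquad\text{for all }r\le1 .
\end{equation}
For large $j$, fix a point $x_j$ of density one with this property. Suppose that $Q\ge2$, and put
\[
r_j=\sup\{r:\ \mu_j(B(x_j,r))\le\tfrac32\,\omega_kr^k\}.
\]
Then $r_j>0$ and $r_j\to0$. A subsequence of $r_j^{-1}(X_j-x_j)$ converges to a stationary integral varifold $V$ in $\R^N$, whose support is connected and contains $0$. By \eqref{eq:good}, almost all tangent planes of $V$ equal $\Pi$, so stationarity says that $V$ is invariant under translations along $\Pi$. Hence $V$ is a locally finite sum of parallel planes. By connectedness it is $\Pi$ with an integer multiplicity $Q'$. Radii smaller than $r_j$ give $Q'\le\frac32$, and radii larger than $r_j$ give $Q'\ge\frac32$. This is a contradiction.
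\end{proof}

\section{Volume and Lipschitz normal embedding: A doubling theorem}

\begin{theorem}\label{doubling}
There is $C=C(N,L)$ such that, if a hypersurface $X\subset\R^N$ is $L$-LNE on $B(y,3R)$, then
\[
\mu(B(y,2R))\le C\big(\mu(B(y,R))+R^k\big).
\]
\end{theorem}

The proof uses blow-up arguments at a stage where volume bounds are known only near one point. The next lemma is what makes them possible.

\subsection{Points touched by a ball}

\begin{lemma}\label{flat}
Let $X_j$ be hypersurfaces which are $L$-LNE on $B(0,R_j)$, with $R_j\to\infty$ and $X_j\to Y$. Suppose that $0\in Y\subset H$, where $H$ is a closed half-space with $0\in\partial H$, and that $\sup_j\mu_j(B(0,r_0))<\infty$ for some $r_0>0$. Then $\rho_j(0)\to\infty$ along a subsequence.
\end{lemma}

\begin{proof}
We pass to subsequences freely.

\begin{claim}\label{c:isolated}
There are a $k$-plane $\Pi\ni0$ and an open set $U\supset\Pi$ such that $Y\cap U=\Pi$ and the $\mu_j$ are locally uniformly bounded on $U$.
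\end{claim}

Assume the claim. Since $Y$ is connected, $Y=\Pi$, and so the $\mu_j$ are locally uniformly bounded on $\R^N$. By (F2) and the constancy theorem, $X_j$ converges to $\Pi$ with a constant integer multiplicity. That multiplicity is $1$ by Lemma \ref{multone}, and (F3) gives $\rho_j(0)\to\infty$. It remains to prove the claim.

\medskip
\noindent{\it Proof of Claim \ref{c:isolated} for the real type.}
Let $\Pi=\partial H$, and let $Z$ be as in (F5). We have $Z\subset Y\subset H$ and $0\notin Z$, so $Z\cap\Pi=\emptyset$. In $\Omega=\R^N\setminus Z$ the $X_j$ converge to a stationary integral varifold $V$ with support $Y\cap\Omega$. By (F4) this support contains $\Pi$. The density of $V$ is at least $1$ on its support, so subtracting one copy of $\Pi$ from $V$ leaves a stationary integral varifold, to which (F4) applies again. Since $V$ has locally finite mass, finitely many subtractions leave a varifold $V'$ whose support misses $\Pi$. Take $U=\Omega\setminus\spt V'$.

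\medskip
\noindent{\it Proof of Claim \ref{c:isolated} for the complex type.}
Choose unitary coordinates $(z,w)\in\C^{n-1}\times\C$ with $H=\{\re w\le0\}$. Let $\Pi=\{w=0\}$ and $D=\dist(\cdot,Y)$. Near $0$ the set $Y$ is a complex hypersurface, by (F2), and $\re w$ attains its maximum on $Y$ at $0$. Hence $Y=\Pi$ near $0$. So there is $\varepsilon\in(0,r_0/2)$ such that $D(0,w)>0$ for $0<|w|<2\varepsilon$.

Each $\C^n\setminus X_j$ is pseudoconvex, so $-\log\dist(\cdot,X_j)$ is plurisubharmonic on it. Therefore $-\log D$ is plurisubharmonic on $\C^n\setminus Y$. The set
\[
W=\{w\in\C:\ \inf_zD(z,w)>0\}
\]
is open and contains $\{\re w>0\}$. For $w\in W$, the function $-\log D(\cdot,w)$ is plurisubharmonic and bounded above on $\C^{n-1}$, hence constant. By continuity, $D(\cdot,w)$ is also constant for $w\in\partial W$, and then this constant is $0$. Thus the punctured disc $\{0<|w|<2\varepsilon\}$ meets $W$ and misses $\partial W$, so it is contained in $W$. It follows that $0\in\partial W$ and that $Y\cap\{|w|<2\varepsilon\}=\Pi$.

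Let $U=\{|w|<\varepsilon\}$ and fix $R>r_0$. For large $j$, the set $X_j$ misses $\{|z|\le R,\ |w|=\varepsilon\}$. Hence $X_j\cap U\cap\{|z|<R\}$ is the zero set of a reduced monic polynomial $P_j$ in $w$, with coefficients holomorphic in $z$ and roots in $\{|w|<\varepsilon\}$. Projection to the ball $\{|z|<r_0/2\}$ gives
\[
\omega_k(r_0/2)^k\deg P_j\le\mu_j(B(0,r_0)),
\]
so the degrees are bounded. Then $\log|P_j|$ is bounded in $L^1_{\rm loc}$, and the Poincar\'e--Lelong formula bounds the $\mu_j$ locally uniformly.
\end{proof}

\begin{proposition}\label{touch}
There is $b=b(N,L)>0$ with the following property. Let $X$ be a hypersurface, let $p\in X$ be a nearest point to some $y\notin X$, and let $0<r\le|y-p|$. If $X$ is $L$-LNE on $B(p,r)$, then $\rho(p)\ge br$.
\end{proposition}

\begin{proof}
First, $\rho(p)>0$. Indeed, the hypersurfaces $j(X-p)$ have locally bounded volume by (F1). They miss balls with $0$ on the boundary and radii tending to infinity, so their limits lie in a half-space with $0$ on its boundary. By Lemma \ref{flat}, $j\rho(p)$ is unbounded.

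If there is no such $b$, we find examples $X_j,p_j,r_j$ with $\lambda_j=\rho_j(p_j)>0$ and $\lambda_j/r_j\to0$. The hypersurfaces $\lambda_j^{-1}(X_j-p_j)$ are $L$-LNE on $B(0,r_j/\lambda_j)$, and they have bounded volume in $B(0,a)$ by Lemma \ref{sheet}. As above, a subsequence converges to a subset of a half-space with $0$ on its boundary. Their regularity scale at $0$ is $1$, which contradicts Lemma \ref{flat}.
\end{proof}

\subsection{Tangent planes see every direction}

For $\Lambda>1$ and $x\in X$ with $0<\rho(x)<\infty$, we put
\[
S_\Lambda(x)=\{y\in X:\ |y-x|<\Lambda\rho(x),\ \rho(y)\ge\rho(x)/\Lambda\}.
\]
The lower bound on $\rho(y)$ keeps different scales apart, in the following sense.

\begin{lemma}\label{cover}
Let $E\subset X$ be a set on which $\rho$ is positive and bounded. There are countably many points $x_i\in E$ such that the balls $B(x_i,a\rho(x_i))$ cover $E$, and no point lies in more than $C(N,L,\Lambda)$ of the sets $S_\Lambda(x_i)$.
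\end{lemma}

\begin{proof}
By the Vitali covering lemma, we can choose such a cover with the balls $B(x_i,a\rho(x_i)/5)$ disjoint. If $y\in S_\Lambda(x_i)$, then $\rho(y)/(\Lambda+1)\le\rho(x_i)\le\Lambda\rho(y)$ and $|x_i-y|\le\Lambda^2\rho(y)$. Comparing Lebesgue measures bounds the number of these indices $i$.
\end{proof}

\begin{proposition}\label{tilt}
There are $\Lambda>1$ and $c>0$, depending only on $N$ and $L$, with the following property. Let $X$ be a hypersurface and let $x\in X$ satisfy $0<\rho(x)<\infty$. If $X$ is $L$-LNE on $B(x,\Lambda\rho(x))$, then
\[
\int_{S_\Lambda(x)}|e^T|^2\,d\mu\ge c\,\rho(x)^k\qquad\text{for every unit vector }e\in\R^N.
\]
\end{proposition}

\begin{proof}
Suppose not. After translating and rescaling, we obtain unit vectors $e_j$ and hypersurfaces $X_j\ni0$, which are $L$-LNE on $B(0,j)$, such that
\[
\rho_j(0)=1,\qquad\int_{S_j(0)}|e_j^T|^2\,d\mu_j<\frac1j .
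\]
We may assume that $X_j\to Y$, $e_j\to e$, and $\rho_j\to\rho_\infty$ locally uniformly. Let $\Pi$ be the orthogonal complement of $\R e$ for the real type, and of $\C e$ for the complex type. In $\{\rho_\infty>0\}$ the convergence is smooth, so the tangent planes of $Y$ there are orthogonal to $e$. They are real, respectively complex, hyperplanes, and so they are all equal to $\Pi$.

We know nothing yet about $Y\cap\{\rho_\infty=0\}$, and we get around this set by means of $D=\dist(\cdot,Y)$. Let $y$ be a point where $D$ is differentiable. If $y\in Y$, then $\nabla D(y)=0$. If $y\notin Y$, take points $p_j\in X_j$ nearest to $y$. A subsequence converges to a point $p\in Y$ nearest to $y$, and Proposition \ref{touch} gives $\rho_\infty(p)\ge bD(y)>0$. Hence $Y$ is smooth at $p$ with tangent plane $\Pi$, and
\[
\nabla D(y)=\frac{y-p}{|y-p|}\perp\Pi .
\]
Since $D$ is Lipschitz, it is invariant under translations along $\Pi$, and so is $Y$. Near $0$ the set $Y$ is a smooth $k$-dimensional submanifold, so $\Pi$ is open and closed in $Y$. As $Y$ is connected, $Y=\Pi$. By Lemma \ref{sheet}, the hypotheses of Lemma \ref{flat} now hold, and this contradicts $\rho_j(0)=1$.
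\end{proof}

\subsection{Proof of Theorem \ref{doubling}}

The theorem follows from a gain by a fixed factor in the radius.

\begin{claim}\label{c:step}
There are $\frac1{\sqrt2}\le t_0<t_1<1$, depending only on $N$ and $L$, such that every hypersurface $X$ which is $L$-LNE on $B=B(0,1)$ satisfies
\[
\mu(B(0,t_1))\le C\big(\mu(B(0,t_0))+1\big).
\]
\end{claim}

Indeed, for $R\le r\le2R$ we have $B(y,r/t_0)\subset B(y,3R)$. After rescaling, the claim gives $\mu(B(y,rt_1/t_0))\le C(\mu(B(y,r))+R^k)$. A bounded number of such steps leads from radius $R$ to radius $2R$.

\begin{proof}[Proof of Claim \ref{c:step}]
Let $s(x)=\max\{1-|x|^2,0\}$. Taking $\xi=s^3x$ in \eqref{eq:stat}, we get
\begin{equation}\label{eq:test}
6\int s^2|x^T|^2\,d\mu=k\int s^3\,d\mu .
\end{equation}
Let $\Lambda$ and $c$ be as in Proposition \ref{tilt}, and let $\eta=\eta(N,L)\in(0,\frac1{8\Lambda})$ be a constant fixed below. Up to a $\mu$-null set, $X\cap B$ is covered by $B(0,\frac12)$ and the two sets
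\begin{align*}
F&=\{x\in X\cap B:\ \rho(x)\ge\eta s(x)\},\\
E&=\{x\in X\cap B:\ |x|\ge\tfrac12,\ 0<\rho(x)<\eta s(x)\}.
\end{align*}
We shall use that $\dist(x,\partial B)\ge s(x)/2$ for $x\in B$.

\medskip
\noindent{\it The set $F$.}
For $i\ge0$, the set $F\cap\{2^{-i-1}<s\le2^{-i}\}$ lies in a shell of width at most $2^{-i}$. So it is covered by $C(\eta)2^{i(N-1)}$ balls of radius $a\eta2^{-i-1}$ with centres in it. By Lemma \ref{sheet}, each of them has $\mu$-measure at most $C2^{-ik}$. Since $N-1-k\le1$,
\begin{equation}\label{eq:F}
\int_Fs^2\,d\mu\le C(\eta)\sum_{i\ge0}2^{-2i}\,2^{i(N-1-k)}\le C(\eta).
\end{equation}

\medskip
\noindent{\it The set $E$.}
Take points $x_i\in E$ as in Lemma \ref{cover}, and write $r_i=\rho(x_i)$ and $S_i=S_\Lambda(x_i)$. Since $2\Lambda r_i<s(x_i)/4$, the ball $B(x_i,2\Lambda r_i)$ lies in $B$, and on it
\[
\tfrac12s(x_i)\le s\le\tfrac32s(x_i).
\]
Covering $S_i$ by balls of radius $ar_i/\Lambda$ with centres in $S_i$ and using Lemma \ref{sheet}, we find $\mu(S_i)\le C_1r_i^k$, where $C_1=C_1(N,L)$ does not depend on $\eta$. Let $e_i=x_i/|x_i|$. At a point $x\in S_i$ we have
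\[
|x^T|^2\ge\tfrac12|x_i^T|^2-|x-x_i|^2\ge\tfrac18|e_i^T|^2-\Lambda^2\eta^2 .
\]
We fix $\eta$ so small that $C_1\Lambda^2\eta^2\le c/16$. Then Proposition \ref{tilt} gives
\[
\int_{S_i}|x^T|^2\,d\mu\ge\frac c{16}\,r_i^k .
\]
Using in turn Lemma \ref{sheet}, this inequality, the bounded overlap of the $S_i$, and \eqref{eq:test}, we obtain
\begin{equation}\label{eq:E}
\int_Es^2\,d\mu\le C\sum_is(x_i)^2r_i^k\le C\sum_i\int_{S_i}s^2|x^T|^2\,d\mu\le C_2\int s^3\,d\mu ,
\end{equation}
with $C_2=C_2(N,L)\ge1$.

\medskip
\noindent{\it Conclusion.}
Put $s_0=1/(2C_2)$, $t_0=\sqrt{1-s_0}$ and $t_1=\sqrt{1-s_0/2}$. We have $s\le s_0$ outside $B(0,t_0)$, and $B(0,\frac12)\subset B(0,t_0)$. Hence \eqref{eq:F} and \eqref{eq:E} give
\[
\int s^2\,d\mu\le C+(1+C_2)\,\mu(B(0,t_0))+\frac12\int s^2\,d\mu .
\]
The last term is finite and can be absorbed by the left side. Since $s\ge s_0/2$ on $B(0,t_1)$, the claim follows, and with it Theorem \ref{doubling}.
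\end{proof}

\section{Algebraicity and volume growth: A Chow-type dichotomy}

\begin{theorem}\label{dichotomy}
Let $X\subset\R^N$ be a hypersurface which is $L$-LNE at infinity. Then $\mu(B(0,R))=O(R^\alpha)$ as $R\to\infty$, for some $\alpha=\alpha(N,L)$, and exactly one of the following holds:
\begin{enumerate}
\item $X$ has Euclidean volume growth;
\item $X$ fills space at infinity, that is, $\dist(y,X)=o(|y|)$ as $|y|\to\infty$.
\end{enumerate}
For $X$ of complex type, (1) means that $X$ is algebraic.
\end{theorem}

\begin{proof}
Let $R$ be so large that $X$ is $L$-LNE outside $B(0,R/8)$. Let $A_R=\{R/2\le|x|\le2R\}$ and $0<\varepsilon\le\frac18$. If $y,y'\in A_R$ and $|y-y'|\le\varepsilon R$, then Theorem \ref{doubling} gives
\[
\mu(B(y',\varepsilon R))\le\mu(B(y,2\varepsilon R))\le C\big(\mu(B(y,\varepsilon R))+R^k\big).
\]
Any two points of $A_R$ are linked by a chain of such steps, and $A_R$ is covered by such balls. The number of steps and the number of balls depend only on $N$ and $\varepsilon$. Moreover, $\mu(B(0,R/2))\le4^{-k}\mu(B(0,2R))$ by (F1), so $\mu(B(0,2R))\le2\mu(A_R)$. Therefore
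\begin{equation}\label{eq:chain}
\mu(B(0,2R))\le C(N,L,\varepsilon)\big(\mu(B(y,\varepsilon R))+R^k\big)\qquad\text{for all }y\in A_R .
\end{equation}
With $\varepsilon=\frac18$ and $|y|=R/2$, this yields $\mu(B(0,2R))\le C(\mu(B(0,R))+R^k)$. Iteration gives the polynomial bound.

If (2) fails, there are $\varepsilon\in(0,\frac18]$ and points $y_j$ with $R_j=|y_j|\to\infty$ such that $B(y_j,\varepsilon R_j)$ misses $X$. By \eqref{eq:chain}, the sequence $R_j^{-k}\mu(B(0,2R_j))$ is bounded, and (F1) gives (1).

Suppose that (2) holds, and fix a small $\delta>0$. For large $R$, the ball $B(0,2R)$ contains at least $c_N\delta^{-N}$ disjoint balls of radius $\delta R$ with centres on $X$, where $c_N>0$ depends only on $N$. By (F1), $\mu(B(0,2R))\ge c_N\omega_k\delta^{k-N}R^k$. As $\delta$ is arbitrary, (1) fails. The last assertion is Theorem \ref{SB}.
\end{proof}

Condition (2) says that $\R^N$ is the only tangent cone of $X$ at infinity. So we have the following.

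\begin{corollary}\label{chow}
Let $X\subset\C^n$ be an entire complex hypersurface which is LNE at infinity. Then $X$ is algebraic if and only if some tangent cone of $X$ at infinity is different from $\C^n$.
\end{corollary}

\begin{remark}\label{sharp}
Both alternatives of Theorem \ref{dichotomy} occur, as hyperplanes and Example \ref{ex:grid} show. The LNE hypothesis is needed: the curve $\{w=e^z\}$ is not algebraic, and it misses $\{\re z<0,\ |w|>1\}$. The hypothesis on the codimension is also needed: if $X\subset\C^n$ is as in Example \ref{ex:grid}, then $X\times\{0\}\subset\C^{n+1}$ is LNE, is not algebraic, and lies in a hyperplane.
\end{remark}

In the compactness theorems of Allard and Bishop, the LNE constant can replace the volume bound.

\begin{corollary}\label{compactness}
Let $X_j\subset\R^N$ be $L$-LNE hypersurfaces with $X_j\to Y$. Then either $Y=\R^N$, or $Y$ is an $L$-LNE hypersurface of the same type and $\mu_j\to\mu_Y$ weakly.
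\end{corollary}

\begin{proof}
If $Y\ne\R^N$, some fixed ball misses $X_j$ for all large $j$. Iterating Theorem \ref{doubling}, we see that the $\mu_j$ are locally uniformly bounded, so (F2) applies. Let $V$ be a subsequential varifold limit. At almost every point, the rescalings of $V$ converge to a plane whose multiplicity is the density of $V$. A diagonal sequence of rescalings of the $X_j$ has the same limit, so this density is $1$ by Lemma \ref{multone}. Thus $V$ is the multiplicity one varifold of $Y$.
\end{proof}

\section{Some Bernstein-type results}

\subsection{A half-space theorem}

\begin{theorem}\label{halfspace}
Let $X$ be a hypersurface which is LNE at infinity. If some tangent cone of $X$ at infinity lies in a closed half-space, then $X$ is an affine $k$-plane.
\end{theorem}

\begin{proof}
Let $Y=\lim t_j^{-1}X$ be this tangent cone. By Theorem \ref{dichotomy}, $X$ has Euclidean volume growth. So a subsequence of $t_j^{-1}X$ converges to a stationary integral cone $V$ with support $Y$. As $Y$ is a cone, there is a unit vector $e$ with $x\cdot e\ge0$ on $Y$. Test stationarity with $\varphi(|x|)e$, where $\varphi$ is a non-increasing cutoff function which is constant near $0$. Since $x^T=x$ on a cone,
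\[
\int\varphi'(|x|)\,\frac{x\cdot e}{|x|}\,d\|V\|=0 ,
\]
and hence $Y\subset e^\perp$. For the real type, let $\Pi=e^\perp$. For the complex type, $Y$ is a complex hypersurface and a cone, so it lies in the complex hyperplane $\Pi\subset e^\perp$. In both cases the constancy theorem shows that $V$ is $\Pi$ with a constant multiplicity. By Lemma \ref{multone}, applied in a ball away from the origin, the multiplicity is $1$.

Let $x\in X$. The ratio $\mu(B(x,r))/\omega_kr^k$ is non-decreasing, is at least $1$, and tends to $1$ as $r\to\infty$. By (F1), $X$ is a cone with vertex $x$. Therefore $X-x=Y=\Pi$.
\end{proof}

For $N\ge4$ the catenoid of $\R^N$ lies in a slab, so the LNE hypothesis cannot be dropped.

\begin{remark}
In Conjecture~1 of \cite{S1}, the hypothesis is that, for one sequence $t_j\to\infty$, the limits $\lim x_j/t_j$ with $x_j\in X$ form a linear subspace of the same dimension as $X$. For a complex hypersurface which is LNE at infinity, this excludes (2) of Theorem \ref{dichotomy}. Hence $X$ is algebraic, and so its tangent cone at infinity is unique \cite[Theorem 3.1]{S1}. Theorem \ref{halfspace} then shows that $X$ is affine, as conjectured.
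\end{remark}

\subsection{Entire graphs}

An entire Lipschitz holomorphic function is affine. Its graph is in particular LNE, and this weaker property already forces algebraicity.

\begin{theorem}\label{graph}
An entire function $f\colon\C^d\to\C$ whose graph is LNE at infinity is a polynomial.
\end{theorem}

\begin{proof}
Let $X$ be the graph, so that $k=2d$, and let $M(R)=\max_{|z|\le R}|f|$. Suppose that $f$ is not a polynomial. Then $\log M(R)$ is a convex function of $\log R$ whose slope tends to infinity. Hence $M(j)/j\to\infty$, and the functions $g_j(z)=f(jz)/M(j)$ tend to $0$ locally uniformly on $\{|z|<1\}$, while
\begin{equation}\label{eq:max}
\max_{|z|\le1}|g_j|=1 .
\end{equation}
Let $m\in\{2,4\}$ and $y=(0,mM(j))$. For large $j$, the ball $B(y,j)$ misses $X$, and $X$ is $L$-LNE on $B(y,12j)$. Three applications of Theorem \ref{doubling} give $\mu(B(y,8j))\le Cj^{2d}$. By the coarea formula for the last coordinate, there is $w\in\C$ with $|w-mM(j)|<j$ and
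\[
\mathcal H^{2d-2}(\{z:\ f(z)=w,\ |z|<4j\})\le Cj^{2d-2}.
\]
Thus there are numbers $c_j\to2$ and $c_j'\to4$ such that the sets $g_j^{-1}(\{c_j,c_j'\})$ have bounded volume in $G=\{|z|<4\}$. By Bishop's Theorem \cite{Bi}, along a subsequence they accumulate in $G$ only on a proper analytic subset $S$, possibly empty.

On each compact subset of $G\setminus S$, the function $(g_j-c_j)/(c_j'-c_j)$ omits $0$ and $1$ for large $j$. By Montel's Theorem, $\{g_j\}$ is a normal family on the connected set $G\setminus S$. Every limit vanishes on an open subset, so $g_j\to0$ locally uniformly on $G\setminus S$. Each point of $S$ is the centre of a small complex disc whose boundary misses $S$. The maximum principle on the nearby parallel discs shows that $g_j\to0$ locally uniformly on all of $G$. This contradicts \eqref{eq:max}.
\end{proof}

\subsection{Stable hypersurfaces}

Finally, we show that stability rules out the space-filling alternative.

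\begin{theorem}\label{stable}
Let $X\subset\R^N$ be a smooth, properly embedded, two-sided stable minimal hypersurface. If $X$ is LNE, then it has Euclidean volume growth.
\end{theorem}

\begin{proof}
We first prove an analogue of Proposition \ref{tilt}.

\begin{claim}\label{c:curv}
There are $\Lambda>1$ and $c>0$, depending only on $N$ and $L$, such that
$\int_{S_\Lambda(x)}|A|^2\,d\mu\ge c\,\rho(x)^{k-2}$ whenever $x\in X$ and $\rho(x)<\infty$.
\end{claim}

Suppose not. Then there are stable $L$-LNE hypersurfaces $X_j\ni0$ as in the statement, with $\rho_j(0)=1$, $X_j\to Y$ and $\rho_j\to\rho_\infty$, such that $Y$ is totally geodesic in $\{\rho_\infty>0\}$. By Lemma \ref{sheet} and Theorem \ref{doubling}, the $\mu_j$ are locally uniformly bounded. The compactness theorem of Schoen and Simon \cite{SS} then says that $Y$ is a smooth embedded hypersurface outside a closed set of dimension at most $k-7$. Each smooth point of $Y$ is the unique nearest point to some $y\notin Y$, so $\rho_\infty>0$ there by Proposition \ref{touch}. Hence each component of the smooth part is an open subset of a hyperplane. Since the singular set is too small to separate a hyperplane, the component is dense in it. Two of these hyperplanes cannot meet, for their intersection would be a singular set of dimension $k-1$. As $Y$ is connected, it is a single hyperplane. This contradicts Lemma \ref{flat} and proves the claim.

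Let $0<\delta\le1/\Lambda$ and $E=X\cap B(0,R)\cap\{\rho\le\delta R\}$. We apply Lemmas \ref{cover} and \ref{sheet}, Claim \ref{c:curv}, the stability inequality $\int|A|^2\varphi^2\,d\mu\le\int|\nabla\varphi|^2\,d\mu$, and Theorem \ref{doubling}:
\begin{align*}
\mu(E)&\le C\sum_i\rho(x_i)^k\le C\delta^2R^2\int_{B(0,2R)}|A|^2\,d\mu\\
&\le C\delta^2\mu(B(0,4R))\le C_3\delta^2\big(\mu(B(0,R))+R^k\big).
\end{align*}
Fix $\delta$ with $C_3\delta^2\le\frac12$. On the rest of $X\cap B(0,R)$ we have $\rho>\delta R$, so this part has measure at most $CR^k$ by Lemma \ref{sheet}. It follows that $\mu(B(0,R))\le CR^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

\bibitem{BFLS} L. Birbrair, A. Fernandes, L\^e D. T. and J. E. Sampaio, \emph{Lipschitz regular complex algebraic sets are smooth}, Proc. Amer. Math. Soc. 144 (2016), 983--987.

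\bibitem{BM} L. Birbrair and T. Mostowski, \emph{Normal embeddings of semialgebraic sets}, Michigan Math. J. 47 (2000), 125--132.

\bibitem{Bi} E. Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964), 289--304.

\bibitem{CN} J. Cheeger and A. Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. 66 (2013), 965--990.

\bibitem{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Minimal submanifolds confined in space}, arXiv:2605.15031.

\bibitem{CM2} T. H. Colding and W. P. Minicozzi II, \emph{A dichotomy for minimal submanifolds}, arXiv:2607.29502.

\bibitem{FaS} E. B. Fabes and D. W. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. 51 (1984), 997--1016.

\bibitem{FS} A. Fernandes and J. E. Sampaio, \emph{On Lipschitz rigidity of complex analytic sets}, J. Geom. Anal. 30 (2020), 706--718.

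\bibitem{Ru} W. Rudin, \emph{A geometric criterion for algebraic varieties}, J. Math. Mech. 17 (1967/68), 671--683.

\bibitem{S1} J. E. Sampaio, \emph{On Lipschitz Geometry at infinity of complex analytic sets}, arXiv preprint, 2022.

\bibitem{S2} J. E. Sampaio, \emph{Measure-geometric Chow theorem}, arXiv:2608.27810.

\bibitem{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981), 741--797.

\bibitem{Si} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, Canberra, 1983.

\bibitem{SW} B. Solomon and B. White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. 38 (1989), 683--691.

\bibitem{St} W. Stoll, \emph{The growth of the area of a transcendental analytic set I, II}, Math. Ann. 156 (1964), 47--78, 144--170.

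\bibitem{Wh} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. 102 (2016), 501--535.

\end{thebibliography}

\end{document}
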